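\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Non-convex sweeping processes with nonsmooth constraints: a criterion for Lipschitz continuity in the space of absolutely continuous functions}
\author{Claude}
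\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the finite-dimensional prox-regular constraints with Lipschitz boundary for which the input-output mapping of the sweeping process is locally Lipschitz continuous in $W^{1,1}$. The criterion is a gap condition on finite families of normal vectors. In Hilbert spaces we obtain a sufficient condition which covers smooth sets, polyhedra, and moving sets with curved faces and corners. We also prove strong continuity for nonsmooth moving constraints, and well-posedness of a state-dependent problem with corners.
\end{abstract}

\section*{Introduction}

Let $X$ be a real Hilbert space with scalar product $\scal{\cdot,\cdot}$, let $W$ be a real Banach space, and let $Z(w)\subset X$, $w\in W$, be $r$-prox-regular sets which depend Lipschitz continuously on $w$. Given \emph{data} $u\in W^{1,1}(0,T;X)$, $w\in W^{1,1}(0,T;W)$, $x^0\in Z(w(0))$, the \emph{sweeping process}, which goes back to Moreau \cite{Mo}, consists in finding $\xi\in W^{1,1}(0,T;X)$ such that
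\begin{equation}\label{sp}
x(t):=u(t)-\xi(t)\in Z(w(t)),\quad \dot\xi(t)\in N_{Z(w(t))}(x(t))\ \text{ a.e.},\quad x(0)=x^0,
\end{equation}
where $N$ denotes the proximal normal cone. We ask for which constraints the mapping $(u,w,x^0)\mapsto\xi$ is continuous, or locally Lipschitz continuous, in the $W^{1,1}$-norm.

Krej\v c\'\i, Monteiro and Recupero \cite{KMR} treated smooth constraints $Z(w)=\{x:G(x,w)\le1\}$. Under nondegeneracy assumptions they proved continuity if $G$ is of class $C^1$, and local Lipschitz continuity if the gradient of $G$ is Lipschitz. The smooth convex case had been studied in \cite{De,BKS}. The results for nonsmooth constraints which we know concern a set $Z$ independent of $w$. The mapping is then always continuous \cite{KR}, and it is Lipschitz continuous if $Z$ is a convex polyhedron \cite{DT,KV}; see also \cite{BC}. In the converse direction, following a counterexample in \cite{De}, Krej\v c\'\i\ \cite{Kr} showed that for a fixed convex set of class $C^1$ the normal has to be Lipschitz. These results do not decide the Lipschitz question for sets with both curved faces and edges, such as the intersection of two balls.

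Our main result, Theorem \ref{tchar}, gives a necessary and sufficient condition. For elements of a normed space put
\[
\sigma(a_1,\dots,a_k)=\min\Big\{\Big|\sum_i\mu_ia_i\Big| : \mu\in\R^k,\ \sum_i|\mu_i|=1\Big\}.
\]
Let $X,W$ have finite dimension and let the graph $\ZZ=\{(x,w):x\in Z(w)\}$ have Lipschitz boundary in the sense of Hypothesis \ref{h3}. At a point $q_i$ where $\partial\ZZ$ has a tangent hyperplane, let $\nu_i=(n_i,\beta_i)\in X\times W'$ be the outward normal, scaled so that $|n_i|=1$. Then the input-output mapping is locally Lipschitz continuous \emph{if and only if} on each bounded set there are $c,K>0$ such that any such points $q_1,\dots,q_k$ satisfy the \emph{gap condition}
\begin{equation}\label{gap}
\sigma(n_1,\dots,n_k)\ge c\qquad\text{or}\qquad \sigma(\nu_1,\dots,\nu_k)\le K\diam\{q_1,\dots,q_k\}.
\end{equation}
For a $C^1$ boundary this amounts to the local Lipschitz continuity of the normal. For a planar convex body it means that the boundary is piecewise $C^{1,1}$. It holds at transversal intersections of $C^{1,1}$ constraints. It fails for a circular cone, and even for a polygon with one moving side.

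We prove necessity in finite dimensions only. The sufficiency part, Theorem \ref{tlip}, holds in Hilbert spaces and contains the Lipschitz estimate of \cite[Corollary 3.5]{KMR}. Its proof differentiates Moreau's catching-up scheme with respect to the data, which leads to long products of linear projections. Such products were used for polyhedra in \cite{KV}. For finitely many fixed subspaces of finite codimension, G\"unt\"urk and Thao \cite{GT} proved that the trajectories have uniformly bounded length. We need a version for infinitely many projections which vary along a path. As in \cite{GT}, we argue by induction and cut the product into blocks on each of which a distance contracts.

Section \ref{s1} contains the hypotheses and the length estimate. In Section \ref{s2} we extend the continuity theorem of \cite{KMR} to constraints with Clarke regular or semialgebraic graph. The Lipschitz estimate is proved in Section \ref{s3} and the criterion in Section \ref{s4}. Section \ref{s5} deals with the implicit problem $w=g(t,u,\xi)$.

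\section{Prox-regular sets with corners}\label{s1}

All norms are denoted by $|\cdot|$. We put $Y=X\times W$ with $|(x,w)|=|x|+|w|$ and identify $X$ with $X\times\{0\}$. Elements of $Y'$ are written as $\nu=(n,\beta)$, so that $\nu(x,w)=\scal{n,x}+\beta(w)$ and $|n|\le|\nu|$. The following is assumed throughout, with $d_H$ the Hausdorff distance.

\begin{hyp}\label{h1}
There are $r,L>0$ such that each $Z(w)$ is nonempty, closed and $r$-prox-regular, and $d_H(Z(w),Z(\tilde w))\le L|w-\tilde w|$ for all $w,\tilde w\in W$.
\end{hyp}

For $q=(x,w)\in\ZZ$ we write $N(q)=N_{Z(w)}(x)$. We use the following properties of prox-regular sets, see \cite{PRT}. Each $y$ with $\dist(y,Z(w))<r$ has a unique nearest point $x\in Z(w)$, and $y-x\in N(x,w)$. The proximal and Fr\'echet normal cones of $Z(w)$ coincide, and so do its Bouligand and Clarke tangent cones. Finally, $\scal{\zeta,z-x}\le\frac{|\zeta|}{2r}|z-x|^2$ for $\zeta\in N(q)$ and $z\in Z(w)$. Taking $z$ almost nearest to $y$, with $|z-x|\le2|y-x|$, we obtain
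\begin{equation}\label{prox}
\scal{\zeta,y-x}\le|\zeta|\Big(\dist(y,Z(w))+\frac2r|y-x|^2\Big)\qquad\forall\zeta\in N(q),\ y\in X.
\end{equation}

The next hypothesis refers to a subset $Q\subset\ZZ$. One may think of $\NN(q)$ as the set of normals of the faces which meet at $q$.

\begin{hyp}\label{h2}
There are constants $c\in(0,1]$, $K\ge1$, $m\in\mathbb N$ and, for $q\in Q$, possibly empty sets $\NN(q)$ of functionals $\nu=(n,\beta)$ with $|n|=1$, $|\nu|\le K$, such that:
\begin{itemize}
\item[\rm(i)] each $\zeta\in N(q)$ is a finite sum $\sum\lambda_in_i$ with $\lambda_i\ge0$ and $\nu_i\in\NN(q)$;
\item[\rm(ii)] $\nu(\tilde q-q)\le K|\tilde q-q|^2$ for all $q,\tilde q\in Q$ and $\nu\in\NN(q)$;
\item[\rm(iii)] each $q\in Q$ has a neighborhood $U$ such that for all $\tilde q\in Q\cap U$ and $\tilde\nu\in\NN(\tilde q)$ there is $\nu\in\NN(q)$ with $|\tilde\nu-\nu|\le K|\tilde q-q|$;
\item[\rm(iv)] for all $k\in\mathbb N$, all $q_1,\dots,q_k\in Q$ (not necessarily distinct) and all $\nu_i\in\NN(q_i)$, we have either
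\begin{equation}\label{free}
k\le m\quad\text{and}\quad\sigma(n_1,\dots,n_k)\ge c,
\end{equation}
or $\sigma(\nu_1,\dots,\nu_k)\le K\diam\{q_1,\dots,q_k\}$.
\end{itemize}
\end{hyp}

A family $(\nu_1,\dots,\nu_k)$ satisfying \eqref{free} is called \emph{free}. The common kernel of a family $\FF$ is denoted by $\ker\FF$, and we put
\[
H(q)=\ker\NN(q)\subset Y,\qquad E(q)=\spa\{n:\nu\in\NN(q)\}\subset X.
\]
In this section and in Section \ref{s3}, $C$ denotes constants depending only on $r,L,c,K,m$. The rest of this section uses only the bounds on $\nu$ and condition (iv) of Hypothesis \ref{h2}.

\begin{lemma}\label{lalg}
Let $\FF=(\nu_1,\dots,\nu_k)$, $\nu_i\in\NN(q_i)$, be free, and let $q\in Q$.
\begin{itemize}
\item[\rm(a)] If $\nu\in\NN(q)$ and $(\nu_1,\dots,\nu_k,\nu)$ is not free, then $\dist(\nu,\spa\FF)\le Cd$, where $d=\diam\{q_1,\dots,q_k,q\}$.
\item[\rm(b)] For every $V\in Y$,
\[
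\delta_\FF(V):=\min\{|v|:v\in X,\ V-v\in\ker\FF\}\le c^{-1}\max_i|\nu_i(V)|.
\]
\item[\rm(c)] Every family in $\NN(q)$ with linearly independent $X$-components is free. Every $\theta=(\zeta,\beta)\in\spa\NN(q)$ satisfies $|\theta|\le C|\zeta|$. Moreover $Y=H(q)\oplus E(q)$, and the projection $P_q$ onto $H(q)$ along $E(q)$ has norm at most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $|\nu|\le K$, we may assume $Kd\le c/2$. By (iv), $|\mu\nu+\sum\mu_i\nu_i|\le Kd$ for some coefficients with $|\mu|+\sum|\mu_i|=1$. The $X$-components give $c(1-|\mu|)\le|\mu|+c/2$. Thus $|\mu|\ge c/4$, and we divide by $\mu$.

(b) The $n_i$ are linearly independent, so the equations $\scal{n_i,v}=\nu_i(V)$ have a unique solution of the form $v=\sum\mu_in_i$. It is the solution of least norm, and $|v|^2=\sum\mu_i\nu_i(V)\le c^{-1}|v|\max_i|\nu_i(V)|$.

(c) The first assertion is (iv) with diameter zero. By (a), a maximal free family in $\NN(q)$ is a basis of $\spa\NN(q)$. The other assertions follow by applying \eqref{free} and the proof of (b) to this basis.
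\end{proof}

\begin{proposition}\label{plen}
There is $\tau_0>0$, depending only on $c,K,m$, with the following property. If $q_1,\dots,q_M\in Q$, $\sum_{k=2}^M|q_k-q_{k-1}|\le\tau_0$, $V_0\in Y$, and $V_k=P_{q_k}V_{k-1}$, then
\[
\sum_{k=1}^M|V_k-V_{k-1}|\le C|V_0|.
\]
\end{proposition}

\begin{proof}
All $V_k$ have the same $W$-component, so their differences lie in $X$. Put $\ell_k=|V_k-V_{k-1}|$ and $A=\max_{0\le k\le M}|V_k|$. For a block of indices $B=\{a+1,\dots,b\}$ let
\[
\Lambda(B)=\sum_{k\in B}\ell_k,\qquad \ell(B)=\max_{k\in B}\ell_k,\qquad \tau(B)=\sum_{k=a+2}^b|q_k-q_{k-1}|,
\]
all three being zero for an empty block. The \emph{rank} of $B$ is the largest size of a free family taken from the sets $\NN(q_k)$, $k\in B$. It is at most $m$. We prove by induction on the rank that
\begin{equation}\label{ind}
\Lambda(B)\le C\big(\min\{\ell(B),|V_a|\}+A\tau(B)\big).
\end{equation}
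This suffices: for $B=\{1,\dots,M\}$ we have $A\le|V_0|+\Lambda(B)$, and we take $\tau_0=1/(2C)$.

If the rank is zero, the sets $\NN(q_k)$, $k\in B$, are empty and $\Lambda(B)=0$. Let $B$ have rank $\varrho\ge1$. Starting from the left, cut off the shortest block of rank $\varrho$ as long as possible. This gives consecutive blocks $B_1,\dots,B_p$, $p\ge1$, and a possibly empty remainder $B_{p+1}$ of smaller rank. Each $B_i$ without its last index has rank less than $\varrho$. Hence, by the induction hypothesis,
\begin{equation}\label{ind1}
\Lambda_i:=\Lambda(B_i)\le C\big(\ell(B_i)+A\tau(B_i)\big),\qquad i=1,\dots,p+1.
\end{equation}
Let $U_i$ be the iterate before the first step of $B_i$, so that $U_1=V_a$, and let $U_{p+2}=V_b$. For $i\le p$ choose a free family $\FF_i$ of size $\varrho$ from the block $B_i$. Put $\delta_i=\delta_{\FF_i}(U_i)$, and take $S_i\in\ker\FF_i$ with $U_i-S_i\in X$ and $|U_i-S_i|=\delta_i$. Each $\nu\in\FF_i$ vanishes at some $V_k$ with $k\in B_i$, so $|\nu(U_i)|\le\Lambda_i$. Lemma \ref{lalg}\,(b) yields
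\begin{equation}\label{ind2}
c\,\delta_i\le\min\{\Lambda_i,K|U_i|\},\qquad |S_i|\le CA.
\end{equation}
Put $\eta_i=A\tau(B_i\cup B_{i+1})$, so that $\sum_{i\le p}\eta_i\le2A\tau(B)$. No family of size $\varrho+1$ from $B$ is free, and Lemma \ref{lalg}\,(a) gives
\begin{equation}\label{ind3}
|\nu(S_i)|\le C\eta_i\qquad\text{for }\nu\in\NN(q_k),\ k\in B_i\cup B_{i+1}.
\end{equation}

Fix such an index $k$. By Lemma \ref{lalg}\,(c), $V_k-V_{k-1}=\sum\mu_ln_l$ with $\nu_l\in\NN(q_k)$ and $\sum|\mu_l|\le\ell_k/c$. Since $\scal{n_l,V_k-S_i}=-\nu_l(S_i)$, we obtain
\[
|V_k-S_i|^2-|V_{k-1}-S_i|^2+\ell_k^2=2\scal{V_k-V_{k-1},V_k-S_i}\le C\eta_i\ell_k.
\]
We sum over $k\in B_j$, where $j\in\{i,i+1\}$. By \eqref{ind1} we have $\sum_{k\in B_j}\ell_k^2\ge2\kappa\Lambda_j^2-\eta_i^2$ with a constant $\kappa\in(0,1)$. Young's inequality then gives
\begin{equation}\label{ind4}
|U_{j+1}-S_i|^2+\kappa\Lambda_j^2\le|U_j-S_i|^2+C\eta_i^2 .
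\end{equation}
For $j=i$, using $\Lambda_i\ge c\delta_i$, we deduce that
\[
\Lambda_i\le C(\delta_i+\eta_i),\qquad |U_{i+1}-S_i|\le\vartheta\delta_i+C\eta_i,\qquad\vartheta:=\sqrt{1-\kappa c^2}<1.
\]
The case $i=p$, $j=p+1$ of \eqref{ind4} now shows that $\Lambda_{p+1}\le C(\delta_p+\eta_p)$. For $i<p$, Lemma \ref{lalg}\,(b) and \eqref{ind3} give
\[
\delta_{i+1}\le|U_{i+1}-S_i|+\delta_{\FF_{i+1}}(S_i)\le\vartheta\delta_i+C\eta_i.
\]
Summing these inequalities, we get
\[
\Lambda(B)\le C\sum_{i\le p}(\delta_i+\eta_i)\le C\big(\delta_1+A\tau(B)\big).
\]
Estimating $\delta_1$ by \eqref{ind2} and \eqref{ind1}, we arrive at \eqref{ind}.
\end{proof}

\section{Absolutely continuous inputs}\label{s2}

In this section only Hypothesis \ref{h1} is assumed. We quote the existence result from \cite[Proposition 1]{ET}; see also \cite[Proposition 2.3]{KMR}.

\begin{proposition}\label{pex}
For all data $(u,w,x^0)$, problem \eqref{sp} has a unique solution, and $|\dot\xi|\le|\dot u|+L|\dot w|$ a.e.
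\end{proposition}

For a sufficiently fine partition $0=t_0<\dots<t_M=T$, the catching-up scheme is defined by $x_0=x^0$ and
\begin{equation}\label{cu}
y_k=x_{k-1}+u(t_k)-u(t_{k-1}),\qquad x_k=\text{the point of $Z(w(t_k))$ nearest to $y_k$}.
\end{equation}
Its convergence is well known, and we include the short argument.

\begin{lemma}\label{lcu}
We have $\max_k|x(t_k)-x_k|\to0$ as the mesh of the partition tends to zero.
\end{lemma}

\begin{proof}
Put $z_k=x(t_k)-x_k$ and $h_k=\int_{t_{k-1}}^{t_k}(|\dot u|+L|\dot w|)\dd t$. Then $|y_k-x_k|\le h_k$, and $\dist(x(t)-z_k,Z(w(t)))\le3h_k$ on $[t_{k-1},t_k]$. By \eqref{prox},
\[
\frac{|z_k|^2-|z_{k-1}|^2}2\le\scal{y_k-x_k,z_k}-\int_{t_{k-1}}^{t_k}\scal{\dot\xi,z_k}\dd t\le h_k\Big(3h_k+\frac4r|z_k|^2\Big).
\]
Since $\sum h_k$ is fixed and $\max h_k\to0$, the discrete Gronwall lemma completes the proof.
\end{proof}

The Clarke tangent cone $\mathcal T(q)$ to $\ZZ$ at $q$ consists of all $V\in Y$ such that $\dist(\tilde q+hV,\ZZ)/h\to0$ as $h\searrow0$ and $\tilde q\to q$ in $\ZZ$.

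\begin{theorem}\label{tcont}
Let $\xi$ be the solution with data $(u,w,x^0)$, and assume that $q=(x,w)$ satisfies $\dot q(t)\in\mathcal T(q(t))$ a.e. Let $\xi_j$ be the solutions with data $(u_j,w_j,x^0_j)$, where $u_j\to u$ and $w_j\to w$ in $W^{1,1}$ and $x_j^0\to x^0$. Then $\xi_j\to\xi$ in $W^{1,1}(0,T;X)$.
\end{theorem}

\begin{proof}
It is enough to argue along subsequences. We may thus assume that $\dot u_j\to\dot u$ and $\dot w_j\to\dot w$ a.e., and that $|\dot\xi_j|,|\dot\xi|\le\varphi$ for some integrable $\varphi\ge1$. The functions $x_j$ are uniformly bounded, and \eqref{prox} gives
\[
\frac12\frac{\dd}{\dd t}|x_j-x|^2\le|\dot u_j-\dot u||x_j-x|+2\varphi\Big(L|w_j-w|+\frac2r|x_j-x|^2\Big).
\]
By Gronwall's lemma, $q_j=(x_j,w_j)\to q$ and $\xi_j\to\xi$ uniformly.

Fix $t$ outside a suitable null set, and let $\ve>0$. For all large $j$, and $h>0$ small depending on $j$, we have $\dist(q_j(t-h)+h\dot q(t),\ZZ)\le\ve h$. The point $y=x_j(t-h)+h\dot x(t)$ therefore satisfies
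\[
\dist(y,Z(w_j(t)))\le(1+L)\ve h+L|w_j(t-h)+h\dot w(t)-w_j(t)|.
\]
We apply \eqref{prox} at $q_j(t)$ with $\zeta=\dot\xi_j(t)$, divide by $h$, and let $h\to0$. At the time $t$ this gives
\[
\scal{\dot\xi_j,\dot x-\dot x_j}\le\varphi\big((1+L)\ve+L|\dot w_j-\dot w|\big).
\]
Hence $\limsup_j\scal{\dot\xi_j,\dot\xi_j-\dot\xi}\le0$ a.e. Consider the identity
\[
\int_0^T\frac{|\dot\xi_j-\dot\xi|^2}{\varphi}\dd t=\int_0^T\frac{\scal{\dot\xi_j,\dot\xi_j-\dot\xi}}{\varphi}\dd t-\int_0^T\scal{\dot\xi/\varphi,\dot\xi_j-\dot\xi}\dd t.
\]
The first term on the right has nonpositive upper limit by Fatou's lemma. The second term tends to zero. Indeed, uniform convergence gives this with a step function in place of $\dot\xi/\varphi$, and step functions are dense in $L^1(\varphi\dd t;X)$. So the left-hand side tends to zero, and we conclude by the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}\label{ccont}
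The input-output mapping is continuous in $W^{1,1}$ at all data if
\begin{itemize}
\item[\rm(a)] $\ZZ$ is Clarke regular, that is, its Bouligand and Clarke tangent cones coincide at each point; or
\item[\rm(b)] $X,W$ have finite dimension and $\ZZ$ is semialgebraic.
\end{itemize}
\end{corollary}

\begin{proof}
The derivative of a curve in $\ZZ$ lies in the Bouligand cone, which settles (a). By \cite[Theorem 5.8]{DDKL}, if $f$ is locally Lipschitz and semialgebraic and $q$ is absolutely continuous, then for a.e.\ $t$ every element of the Clarke subdifferential $\partial f(q(t))$ maps $\dot q(t)$ to $\frac{\dd}{\dd t}f(q(t))$. For the Euclidean distance $f$ from $\ZZ$ this value is zero, which implies $\dot q(t)\in\mathcal T(q(t))$.
\end{proof}

\begin{remark}
Case (a) includes convex graphs and sets independent of $w$. By \cite[Theorem 2.4.7]{Cl} it also includes $\ZZ=\{G\le1\}$ if $G$ is locally Lipschitz and Clarke regular with $0\notin\partial G$ on $\{G=1\}$. This covers the $C^1$ constraints of \cite[Theorem 2.6]{KMR}, and finite systems of $C^1$ inequalities with positively independent active gradients.

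Hypothesis \ref{h1} alone does not imply continuity. Take a Lipschitz function $\phi$ on $\R^2$ with $\phi(t,2^{-j})=2^{-j}\sin(2^jt)$ for $j\in\mathbb N$, and let $Z(w)=(-\infty,\phi(w)]$. The data $u(t)=t$, $w_j(t)=(t,2^{-j})$, $x^0=0$ converge, while $\dot\xi_j=1-\cos(2^jt)$ does not converge in $L^1$.
\end{remark}

\section{Local Lipschitz continuity}\label{s3}

We first differentiate one step of the scheme \eqref{cu} with respect to a parameter $s\in[0,1]$. Primes denote derivatives in $s$.

\begin{lemma}\label{lder}
Let Hypothesis \ref{h2} hold. There is $\eta_0\in(0,\min\{1,r/8\}]$, depending only on $r,L,c,K,m$, with the following property. Let $y:[0,1]\to X$ be Lipschitz and $w:[0,1]\to W$ affine, with $\dist(y(s),Z(w(s)))\le\eta_0$. Let $x(s)$ be the point of $Z(w(s))$ nearest to $y(s)$, and assume that $q(s)=(x(s),w(s))\in Q$ for all $s$. Then $x$ is Lipschitz, and for a.e.\ $s$
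\begin{equation}\label{der}
|q'|\le C(|y'|+|w'|),\qquad q'\in H(q),\qquad\dist(y'-x',E(q))\le C|y-x|\,|q'|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$, and mark the values at another parameter $\tilde s$ by a tilde. Put $\zeta=y-x$, $\rho=|\tilde q-q|$ and $\Delta=|\tilde y-y|+|\tilde w-w|$. We have
\begin{equation}\label{der1}
|\tilde x-x|^2=\scal{\tilde y-y,\tilde x-x}+\scal{\zeta-\tilde\zeta,\tilde x-x}.
\end{equation}
By \eqref{prox}, the last term is at most $2\eta_0L\Delta+\frac12|\tilde x-x|^2$. Thus $x$ is continuous.

By Hypothesis \ref{h2}\,(i) and Carath\'eodory's theorem, $\zeta=\sum\lambda_in_i$ with $\lambda_i\ge0$, $\nu_i\in\NN(q)$ and linearly independent $n_i$. Lemma \ref{lalg}\,(c) gives $\sum\lambda_i\le|\zeta|/c$. Put $\theta=\sum\lambda_i\nu_i$, and define $\tilde\theta$ in the same way. If $\tilde s$ is close to $s$, then (iii) yields
\begin{equation}\label{der2}
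\dist(\tilde\theta-\theta,\spa\NN(q))\le C|\tilde\zeta|\rho .
\end{equation}
Using Lemma \ref{lalg}\,(c) again, we get $|\tilde\theta-\theta|\le C(|\tilde\zeta-\zeta|+\rho)\le C(\Delta+\rho)$. By (ii) we have $(\theta-\tilde\theta)(\tilde q-q)\le C\eta_0\rho^2$, hence
\[
\scal{\zeta-\tilde\zeta,\tilde x-x}\le C\eta_0\rho^2+C(\Delta+\rho)\Delta .
\]
Now \eqref{der1} gives $\rho^2\le C\eta_0\rho^2+C(\Delta+\rho)\Delta$, so that $\rho\le C\Delta$ if $\eta_0$ is small. The pointwise Lipschitz constants of $x$ are thus uniformly bounded on $[0,1]$. Consequently $x$ is Lipschitz, hence differentiable a.e., and the first relation in \eqref{der} holds. The second follows from (ii) by letting $\tilde s\to s$ from both sides. The third follows from the $X$-component of \eqref{der2}.
\end{proof}

For two sets of data $(u,w,x^0)$ and $(\hat u,\hat w,\hat x^0)$, with solutions $\xi$ and $\hat\xi$, we put
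\[
D=|x^0-\hat x^0|+|w(0)-\hat w(0)|+\int_0^T\big(|\dot u-\dot{\hat u}|+|\dot w-\dot{\hat w}|\big)\dd t .
\]

\begin{theorem}\label{tlip}
Let $\int_0^T(|\dot u|+|\dot w|)\dd t\le R$, and let Hypothesis \ref{h2} hold on the set $Q=\{q\in\ZZ:|q-(x^0,w(0))|\le(2+L)(R+1)\}$. Then for all data $(\hat u,\hat w,\hat x^0)$,
\begin{equation}\label{lip}
\int_0^T|\dot\xi-\dot{\hat\xi}|\dd t\le C\exp(CR)\,D,
\end{equation}
where $C$ depends only on $r,L,c,K,m$.
\end{theorem}

\begin{proof}
By Proposition \ref{pex}, the left-hand side is at most $(1+L)(2R+D)$. We may therefore assume $(1+L)D\le\eta_0$. For a partition $\{t_k\}$ put
\[
d_k=\int_{t_{k-1}}^{t_k}\big(|\dot u-\dot{\hat u}|+|\dot w-\dot{\hat w}|\big)\dd t,\qquad h_k=d_k+\int_{t_{k-1}}^{t_k}\big(|\dot u|+|\dot w|\big)\dd t.
\]
Then $\sum h_k\le R+1$. We take the partition so fine that $h_k\le\tau_1/2$ for all $k$, where $\tau_1\le\min\{\tau_0,\eta_0\}/(2+L)$ is a positive constant fixed below.

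For $s\in[0,1]$ let $u_s=(1-s)u+s\hat u$, $w_s=(1-s)w+s\hat w$, and $y_0(s)=(1-s)x^0+s\hat x^0$. Let $x_0(s)$ be the point of $Z(w_s(0))$ nearest to $y_0(s)$. Define $y_k(s)$ and $x_k(s)$ by \eqref{cu} with inputs $u_s,w_s$, and put $q_k(s)=(x_k(s),w_s(t_k))$. With $d_0=|x^0-\hat x^0|+|w(0)-\hat w(0)|$ we have
\begin{align*}
|y_0-x_0|&\le(1+L)d_0,& |q_0-(x^0,w(0))|&\le(2+L)d_0,\\
|y_k-x_k|&\le(1+L)h_k,& |q_k-q_{k-1}|&\le(2+L)h_k\qquad(k\ge1).
\end{align*}
So all $q_k(s)$ lie in $Q$, and Lemma \ref{lder} applies successively for $k=0,\dots,M$. Fix $s$ such that \eqref{der} holds for all $k$, and put $V_k=q_k'(s)$. Then $|V_0|\le CD$ and $V_k\in H(q_k)$. For $k\ge1$ we have
\[
V_k=V_{k-1}+\big(u_s(t_k)-u_s(t_{k-1}),\,w_s(t_k)-w_s(t_{k-1})\big)'-(y_k'-x_k').
\]
By \eqref{der}, the last term differs from an element of $E(q_k)$ by at most $Ch_k|V_k|$. Writing $P_k=P_{q_k}$, we conclude that
\[
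V_k=P_k(V_{k-1}+F_k),\qquad|F_k|\le d_k+Ch_k|V_k|.
\]

Divide $\{1,\dots,M\}$ into at most $1+2(R+1)/\tau_1$ blocks, on each of which $\sum h_k\le\tau_1$. On such a block $B=\{a+1,\dots,b\}$,
\[
V_k=P_k\cdots P_{a+1}V_a+\sum_{j=a+1}^kP_k\cdots P_jF_j .
\]
Applying Proposition \ref{plen} to each term, we find that $\Sigma=\sum_{k\in B}|V_k-V_{k-1}|$ satisfies
\[
\Sigma\le C\Big(|V_a|+\sum_{k\in B}|F_k|\Big)\le C\Big(|V_a|+\sum_{k\in B}d_k+\tau_1(|V_a|+\Sigma)\Big).
\]
We fix $\tau_1$ so small that the last term can be absorbed. Then $|V_b|+\Sigma\le C(|V_a|+\sum_{k\in B}d_k)$, and iteration over the blocks gives
\[
\sum_{k=1}^M|V_k-V_{k-1}|\le C\exp(CR)D\qquad\text{for a.e. }s.
\]
Integrating in $s$, we obtain the same bound for the variation of the finite sequence $x_k(1)-x_k(0)$. Apply this to refinements of a fixed partition with mesh tending to zero. By Lemma \ref{lcu}, the variation of $\hat x-x$ over the fixed partition is at most $C\exp(CR)D$. The partition being arbitrary, \eqref{lip} follows.
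\end{proof}

For constraints given by inequalities, Hypothesis \ref{h2} can be checked as follows. An index $j$ is called active at $q$ if $G_j(q)=0$.

\begin{proposition}\label{pineq}
Let $\ZZ=\{G_1\le0,\dots,G_p\le0\}$, where the derivatives $\nabla G_j=(\nabla_xG_j,\nabla_wG_j)$ are bounded and Lipschitz on an open convex set $\Omega\subset Y$. Assume that there are $c_0,K_0>0$ such that at every $q\in Q:=\ZZ\cap\Omega$:
\begin{itemize}
\item[\rm(a)] each convex combination of the active gradients $\nabla_xG_j(q)$ has norm at least $c_0$;
\item[\rm(b)] for each index set $J$ containing an active index,
\[
\sigma\big((\nabla_xG_j(q))_{j\in J}\big)\ge c_0\quad\text{or}\quad\sigma\big((\nabla G_j(q))_{j\in J}\big)\le K_0\max_{j\in J}|G_j(q)|.
\]
\end{itemize}
Then Hypothesis \ref{h2} holds on $Q$ with $m=p$.
\end{proposition}

\begin{proof}
Let $\NN(q)$ consist of the functionals $\nabla G_j(q)/|\nabla_xG_j(q)|$ with $j$ active. Condition (i) is the Lagrange multiplier rule, which applies by (a). Condition (ii) follows from Taylor's formula, and (iii) holds because inactive indices stay inactive nearby.

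To prove (iv), let $\nu_i\in\NN(q_i)$ correspond to the index $j_i$, and put $d=\diam\{q_1,\dots,q_k\}$. If an index occurs twice, the two functionals differ by $O(d)$, and the second alternative of (iv) holds. Otherwise we apply (b) at $q_1$ with $J=\{j_1,\dots,j_k\}$. Since $G_{j_i}(q_1)=O(d)$ and $\nabla G_{j_i}(q_1)-\nabla G_{j_i}(q_i)=O(d)$ uniformly, we obtain (iv) for $d$ below a fixed threshold. Above the threshold, the second alternative holds after increasing $K$.
\end{proof}

\begin{remark}
For $p=1$, (b) follows from (a). This is the setting of \cite[Hypothesis 3.1]{KMR}, with $\Omega=Y$. Hypothesis \ref{h1} holds there by \cite[Proposition 1.4 and Lemma 2.2]{KMR}; the constant found for nearby parameters in the proof of that lemma is uniform, hence global. Theorem \ref{tlip} therefore contains \cite[Corollary 3.5]{KMR}.

Condition (b) also holds for fixed polyhedra, and whenever the gradients $\nabla_xG_j(q)$ with $G_j(q)\ge-\rho$ are uniformly linearly independent for some $\rho>0$. The latter case allows curved, non-convex and moving faces which meet at corners of any order.
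\end{remark}

\section{The criterion in finite dimensions}\label{s4}

\begin{hyp}\label{h3}
The spaces $X,W$ have finite dimension. Each $\bar q\in\partial\ZZ$ has a neighborhood in which $\ZZ=\{G\le0\}$, where $G:Y\to\R$ is Lipschitz and, for some unit vector $e\in X$,
\begin{equation}\label{chart}
G(q+se)=G(q)+s\qquad\forall q\in Y,\ s\in\R .
\end{equation}
\end{hyp}

Thus $\ZZ$ is locally the subgraph of a Lipschitz function in a direction of $X$. This holds, for instance, if all $Z(w)$ are convex with nonempty interior. A point $q\in\partial\ZZ$ is called \emph{regular} if $\partial\ZZ$ has a tangent hyperplane at $q$, that is, if $G$ is differentiable at $q$. Its normal is
\[
\nu=(n,\beta)=\nabla G(q)/|\nabla_xG(q)|,
\]
which does not depend on the choice of $G$. If $\lambda$ is a Lipschitz constant of $G$, then $|\nu|\le\lambda$ and $\scal{n,e}\ge1/\lambda$.

\begin{theorem}\label{tchar}
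Under Hypotheses \ref{h1} and \ref{h3} the following are equivalent.
\begin{itemize}
\item[\rm(A)] For every $R>0$ there is $\Lambda>0$ such that
\begin{equation}\label{lip2}
\int_0^T|\dot\xi-\dot{\hat\xi}|\dd t\le\Lambda D
\end{equation}
for any two sets of data satisfying $|x^0|+|w(0)|+\int_0^T(|\dot u|+|\dot w|)\dd t\le R$.
\item[\rm(B)] For every $\bar q\in\ZZ$ there are $R,\Lambda>0$ such that \eqref{lip2} holds for any two sets of data satisfying $|(x^0,w(0))-\bar q|\le R$ and $\int_0^T(|\dot u|+|\dot w|)\dd t\le R$.
\item[\rm(C)] For every bounded subset of $\partial\ZZ$ there are $c,K>0$ such that \eqref{gap} holds for all regular points $q_1,\dots,q_k$ of this subset, $k\le\dim X+1$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas. In both, $C$ denotes constants which are uniform near a fixed point $\bar q\in\partial\ZZ$.

\begin{lemma}\label{lnec}
Condition {\rm(B)} implies {\rm(C)}.
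\end{lemma}

\begin{proof}
It suffices to prove \eqref{gap} in a small ball around each $\bar q\in\partial\ZZ$. Indeed, finitely many such balls cover a compact part of $\partial\ZZ$, and a family whose diameter is at least a Lebesgue number of the cover satisfies the second alternative with a large $K$.

Let $q_1,\dots,q_k$ be regular points close to $\bar q$, and let $d>\diam\{q_1,\dots,q_k\}$ be small. Extend $q_l$ and $\nu_l$ periodically in $l$, and let $p$ be the integer part of $R/((4\lambda+3)kd)$. Then $1/p\le Cd$. Given $V_0\in Y$ with $|V_0|=1$, define
\[
a_l=\nu_l(V_{l-1}),\qquad V_l=V_{l-1}-\tfrac12a_ln_l,\qquad l=1,\dots,kp .
\]
We claim that
\begin{equation}\label{nec1}
\sum_{l=1}^{kp}|V_l-V_{l-1}|\le\Lambda .
\end{equation}

For small $\ve>0$ we construct two polygonal trajectories $q=(x,w)$ and $\hat q=(\hat x,\hat w)$ of \eqref{sp}, with $\dot u=\dot{\hat u}$ and $\dot w=\dot{\hat w}$, such that $\hat q-q$ runs through the polygon with vertices $\ve V_l$. In step $l$, let $V$ run along the segment from $V_{l-1}$ to $V_l$, on which $\nu_l(V)$ lies between $a_l$ and $a_l/2$. We skip the step if $a_l=0$, and otherwise put
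\[
(q,\hat q)=(q_l,\ q_l+\ve V)\ \text{ if }a_l<0,\qquad(q,\hat q)=(q_l-\ve V,\ q_l)\ \text{ if }a_l>0 .
\]
Since $G$ is differentiable at $q_l$, the moving point lies in $\ZZ$ if $\ve$ is small. In both cases it moves in the direction $+n_l$, and we let $\dot u$ be its velocity. The derivative of the output is then zero for the moving point and $\dot u$ for the resting point. As $n_l$ is a Fr\'echet normal, $\dot u\in N(q_l)$, so both points solve \eqref{sp}.

The final pair of one step and the initial pair of the next differ by a common translation $S$, with $|S|\le2d$ for small $\ve$. We join them by moving both points by $-2\lambda d\,e$, then by $S$, and then by $2\lambda d\,e$. By \eqref{chart}, both stay in $\{G\le0\}$, and they stay near $\bar q$. Here $(\dot u,\dot w)$ is the common velocity and both outputs are constant.

We parametrize the whole motion over $[0,T]$. For small $\ve$ the inputs have variation at most $(4\lambda+3)kpd\le R$. Moreover $D=\ve$, and the left-hand side of \eqref{lip2} equals $\ve\sum_l|V_l-V_{l-1}|$. This proves \eqref{nec1}.

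By \eqref{nec1}, one of the $p$ cycles of $k$ steps has length at most $\Lambda/p\le Cd$. Let $V^*$ be its initial vector. Since $|a_l|=2|V_l-V_{l-1}|$, we have
\[
|\nu_i(V^*)|\le Cd\quad(i=1,\dots,k),\qquad V^*=V_0+\sum_{i=1}^k\alpha_in_i,\quad\sum_{i=1}^k|\alpha_i|\le\Lambda .
\]
Let $s^2$, $s\ge0$, be the least eigenvalue of the matrix $(\scal{n_i,n_j})$, with an eigenvector $\mu$ of Euclidean norm one. Put $\theta=\sum\mu_i\nu_i$. Its $X$-component has norm $s$, so $s\le|\theta|$. Choosing $V_0$ with $\theta(V_0)=|\theta|$, we get
\[
Cd\ge\theta(V^*)=|\theta|+s^2\sum_i\mu_i\alpha_i\ge|\theta|-\Lambda s^2\ge|\theta|(1-\Lambda s).
\]
If $s\ge1/(2\Lambda)$, then $\sigma(n_1,\dots,n_k)\ge1/(2\Lambda\sqrt k)$. Otherwise $\sigma(\nu_1,\dots,\nu_k)\le|\theta|\le2Cd$. Letting $d$ decrease to the diameter, we obtain \eqref{gap}.
\end{proof}

\begin{lemma}\label{lsuf}
Condition {\rm(C)} implies Hypothesis \ref{h2} on every bounded set $Q\subset\ZZ$.
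\end{lemma}

\begin{proof}
Let $\NN(q)$ be the set of all limits of normals at regular points tending to $q$. It is empty at interior points, it is compact, and it depends upper semicontinuously on $q$. Passing to the limit in \eqref{prox}, we see that $n\in N(q)$ for all $\nu\in\NN(q)$.

Condition \eqref{gap} is preserved in the limit. Any $\dim X+1$ vectors of $X$ are dependent, and $\sigma$ does not increase when a family is enlarged. Hence (iv) holds on bounded sets with $m=\dim X$ and $c\le1$, and Lemma \ref{lalg} is available. By compactness, and since (ii) is trivial for points at distance bounded away from zero, it remains to check (i)--(iii) near a given $\bar q\in\partial\ZZ$. Below, $q=(x,w)$ is a boundary point near $\bar q$.

\emph{Condition} (iii). If $\tilde q$ is close to $q$ and $\tilde\nu\in\NN(\tilde q)$, upper semicontinuity provides $\nu\in\NN(q)$ with $|n-\tilde n|<c$. The pair $(\nu,\tilde\nu)$ is not free, so $|\tilde\nu-\alpha\nu|\le C|\tilde q-q|$ for some $\alpha\in\R$, by Lemma \ref{lalg}\,(a). Since $|n|=|\tilde n|=1$ and $\scal{n,\tilde n}\ge1/2$, for $\tilde q$ close enough we have $\alpha>0$ and $|\alpha-1|\le C|\tilde q-q|$. This proves (iii).

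For $z\in Y$ let $\partial^*G(z)$ be the set of limits of $\nabla G$ at points of differentiability tending to $z$. By \eqref{chart}, $\partial^*G(z)=\partial^*G(z-G(z)e)$, and
\[
\partial^*G(q)=\{\nu/\scal{n,e}:\nu\in\NN(q)\}.
\]
Lebourg's mean value theorem \cite[Theorems 2.3.7 and 2.5.1]{Cl} states that $G(z_2)-G(z_1)=\pi(z_2-z_1)$ for some $\pi\in\conv\partial^*G(z)$ and some $z\in[z_1,z_2]$. Combined with (iii), it shows that for $z_1,z_2$ close enough to $q$ there is $\pi\in\conv\partial^*G(q)$ with
\begin{equation}\label{mv}
|G(z_2)-G(z_1)-\pi(z_2-z_1)|\le C(|z_1-q|+|z_2-q|)^2 .
\end{equation}

\emph{Condition} (i). Let $v\in X$ satisfy $\scal{n,v}\le0$ for all $\nu\in\NN(q)$. For small $s>0$, \eqref{mv} gives $G(q+sv)\le Cs^2|v|^2$, hence $\dist(x+sv,Z(w))\le Cs^2|v|^2$ by \eqref{chart}. From \eqref{prox} we get $\scal{\zeta,v}\le0$ for all $\zeta\in N(q)$. The vectors $n$ form a compact set on which $\scal{n,e}\ge1/\lambda$, so they generate a closed convex cone. By the bipolar theorem, this cone contains $N(q)$.

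\emph{Condition} (ii). Let $\nu\in\NN(q)$ and $\pi=\nu/\scal{n,e}$. For small $V\in Y$ put $v=V-P_qV\in X$, so that $|v|\le C|V|$. All elements of $\partial^*G(q)$ vanish on $V-v$, and \eqref{mv} gives $G(q+V)\ge G(q+v)-C|V|^2$. The point $x+v-G(q+v)e$ lies in $Z(w)$ and $n\in N(q)$, hence $\scal{n,v-G(q+v)e}\le C|V|^2$. Since $\pi(v)=\pi(V)$, we conclude that
\begin{equation}\label{sub}
G(q+V)\ge G(q)+\pi(V)-C_*|V|^2\qquad\text{for small }V.
\end{equation}
By \eqref{chart}, this extends to all $q\in Y$ near $\bar q$ and all $\pi\in\partial^*G(q)$. The required smallness of $V$ may depend on $q$, but $C_*>0$ does not.

Now let $\tilde q=q+V\ne q$ be any point near $\bar q$, and put $\psi(s)=G(q+sV)+2C_*s^2|V|^2$. By \eqref{sub}, we have $\psi(s+h)+\psi(s-h)>2\psi(s)$ for each $s\in(0,1)$ and all small $h>0$. So $\psi$ minus an affine function never has an interior local maximum, and $\psi$ is convex on $[0,1]$. Therefore $\psi(1)-\psi(0)\ge\psi'(0+)\ge\pi(V)$. For $q\in\partial\ZZ$ and $\tilde q\in\ZZ$ this gives $\pi(V)\le2C_*|V|^2$, and (ii) follows.
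\end{proof}

\begin{proof}[Proof of Theorem \ref{tchar}]
Clearly (A) implies (B), and (B) implies (C) by Lemma \ref{lnec}. Lemma \ref{lsuf} and Theorem \ref{tlip} show that (C) implies (A).
\end{proof}

\begin{corollary}
Let $W=\{0\}$, and let $Z\subset\R^2$ be compact and convex with nonempty interior. The input-output mapping is locally Lipschitz continuous in $W^{1,1}$ if and only if $\partial Z$ consists of finitely many closed arcs of class $C^{1,1}$.
\end{corollary}

\begin{proof}
Only $k=2$ matters in (C), and $\sigma(n_1,n_2)=\frac12\min|n_1\pm n_2|$. Assume (C). The two one-sided normals at a corner are linearly independent, so they satisfy the first alternative of \eqref{gap}. The total turning of the normal is $2\pi$, hence there are finitely many corners. On each closed arc between them the normal is uniformly continuous. Nearby points of the arc thus satisfy the second alternative, and the normal is Lipschitz there.

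Conversely, let $\partial Z$ be piecewise $C^{1,1}$. Two nearby regular points satisfy the first alternative if a corner separates them, and the second one otherwise.
\end{proof}

\begin{remark}
Condition (C) fails for some simple convex constraints. For the cone $\{x_3\ge(x_1^2+x_2^2)^{1/2}\}$ it fails with $k=2$, since any two normals occur arbitrarily close to the vertex. For the moving polygon
\[
Z(w)=\{x\in\R^2:x_1\le0,\ x_2\le0,\ x_1+x_2\le w\}
\]
it fails with $k=3$, since the three $n_i$ are dependent and the three $\nu_i$ are not. So the theorem of \cite{DT} does not extend to polyhedra with moving faces.

Finally, condition (b) of Proposition \ref{pineq} cannot be omitted even for a fixed set. Let
\[
Z=\{x\in\R^3:x_1\le0,\ x_2\le0,\ x_1+x_2+x_3^2\le0\}.
\]
Take a sawtooth function $\phi$ with $\phi(0)=0$, $|\dot\phi|=1$ and $|\phi|\le\ve^2\exp(-2T)$, and let $\dot z=-z/(1+2z^2)$, $z(0)=\ve$. For the input $u=\frac12(t+\phi,t-\phi,0)$, both $x=0$ and $\hat x=\frac12(\phi-z^2,-\phi-z^2,2z)$ are trajectories, with $\dot\xi=\dot u$ and $\dot{\hat\xi}=(1,1,2z)/(2+4z^2)$. Here $D=O(\ve)$, while $|\dot\xi-\dot{\hat\xi}|\ge1/\sqrt2$ a.e. The input-output mapping is not even uniformly continuous on bounded sets.
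\end{remark}

\section{Implicit sweeping processes}\label{s5}

We now couple \eqref{sp} with the relation
\begin{equation}\label{imp}
w(t)=g(t,u(t),\xi(t)).
\end{equation}
Given Theorem \ref{tlip}, the contraction argument of \cite{BKS,KMR} carries over to constraints with corners.

\begin{hyp}\label{h4}
Hypothesis \ref{h2} holds on $Q=\ZZ$. The function $g:[0,T]\times X\times X\to W$ is of class $W^{1,1}$ in $t$ and Fr\'echet differentiable in $(u,\xi)$, with
\[
|\partial_\xi g|\le\gamma,\qquad|\partial_ug|\le\omega,\qquad|\partial_tg|\le a(t).
\]
As functions of $(u,\xi)$, the derivatives $\partial_ug$ and $\partial_\xi g$ are Lipschitz with constant $C_g$, and $\partial_tg$ is Lipschitz with constant $b(t)$, where $a,b\in L^1(0,T)$. Finally, $\gamma\max\{L,\Lambda\}\le1/2$, where $\Lambda$ is the constant in \eqref{lip} for $R=1$.
\end{hyp}

\begin{theorem}\label{timp}
Let Hypothesis \ref{h4} hold. For all $u\in W^{1,1}(0,T;X)$ and $x^0\in Z(g(0,u(0),u(0)-x^0))$, problem \eqref{sp}, \eqref{imp} has a unique solution. For every $R>0$ there is $C(R)$ such that any two solutions with $\int_0^T|\dot u|\dd t\le R$ satisfy
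\[
\int_0^T|\dot\xi-\dot{\hat\xi}|\dd t\le C(R)\Big(|x^0-\hat x^0|+|u(0)-\hat u(0)|+\int_0^T|\dot u-\dot{\hat u}|\dd t\Big).
\]
\end{theorem}

\begin{proof}
Put $\psi=2(1+L\omega)|\dot u|+2La$ and $\chi=b+C_g(|\dot u|+\psi)$. Divide $[0,T]$ into intervals $I$ such that
\[
\int_I\big((1+\omega)|\dot u|+a+\gamma\psi\big)\dd t\le1,\qquad\Lambda\int_I\chi\dd t\le\frac14 .
\]
Their number can be bounded in terms of $R$, and $\Lambda$ does not depend on the interval. It therefore suffices to treat the case $I=[0,T]$.

For $\eta\in W^{1,1}(0,T;X)$ with $\eta(0)=u(0)-x^0$, let $\xi=\mathcal S\eta$ solve \eqref{sp} with $w=g(t,u,\eta)$. Proposition \ref{pex} gives $|\dot\xi|\le\frac12(\psi+|\dot\eta|)$. Thus the closed set of those $\eta$ with $|\dot\eta|\le\psi$ a.e.\ is invariant under $\mathcal S$ and contains all fixed points. Let $\eta$ lie in this set, and let $(\hat u,\hat x^0,\hat\eta)$ be a second admissible triple. By the chain rule,
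\[
|\dot w-\dot{\hat w}|\le\omega|\dot u-\dot{\hat u}|+\gamma|\dot\eta-\dot{\hat\eta}|+\chi\,\big(|u-\hat u|+|\eta-\hat\eta|\big).
\]
Theorem \ref{tlip} with $R=1$ now yields
\begin{align*}
\int_0^T|\dot\xi-\dot{\hat\xi}|\dd t\le{}&\frac34\int_0^T|\dot\eta-\dot{\hat\eta}|\dd t\\
&+C\Big(|x^0-\hat x^0|+|u(0)-\hat u(0)|+\int_0^T|\dot u-\dot{\hat u}|\dd t\Big),
\end{align*}
with $C$ depending on $\Lambda$ and $\omega$. For equal data this shows that $\mathcal S$ is a contraction. For $\eta=\xi$ and $\hat\eta=\hat\xi$ it gives the asserted estimate.
\end{proof}

\begin{remark}
For smooth constraints, \cite[Theorem 4.4]{KMR} has an explicit bound on $\gamma$, of the type $L\gamma<1$, which Theorem \ref{timp} does not recover. At a corner such a bound does not suffice. This is shown by a spiral construction known from the oblique Skorokhod problem and due to Mandelbaum and to Bernard and El Kharroubi \cite{BE}.

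Let $X=W=\R^2=\mathbb C$, $Z(w)=w-\R^2_+$, and $g=(A-1)\xi$ with $A=(1+2\mathrm i)/5$. Then $L=1$ and $\gamma=2/\sqrt5<1$. The problem reads
\[
A\xi-u\in\R^2_+,\qquad\dot\xi\in\R^2_+,\qquad\scal{A\xi-u,\dot\xi}=0.
\]
Let $z:[0,1]\to\mathbb C$ interpolate affinely the values $z(2^{-j})=(\mathrm i/2)^j$, $j\ge0$, with $z(0)=0$. The function $\mu=\dot z/A$ equals $-5\mathrm i^j$ on $(2^{-j},2^{1-j})$, so $\mu_lz_l\le0$ for both coordinates $l$. Taking positive and negative parts coordinatewise, put $\xi_\pm(t)=\int_0^t\mu^\pm\dd\tau$. Then $\xi_+\ne\xi_-$, and both solve the problem with $x^0=0$ and the Lipschitz input $u=A\xi_+-z^+=A\xi_--z^-$.
\end{remark}

\end{document}
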